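# On the Identification and Estimation of the Lévy Kernel of Markov Processes at a Fixed Sampling Step

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an elliptic Markovian Itô semi-martingale on the $d$-dimensional torus. It need not be reversible, and its drift, volatility and state-dependent Lévy kernel are all unknown. We observe $X_0,X_\Delta,\dots,X_{n\Delta}$ with the step $\Delta$ fixed. For all steps below a threshold given by a priori bounds, we prove that an interior model is identifiable if and only if no two eigenvalues of its generator differ by a non-zero multiple of $2\pi\mathrm i/\Delta$. For larger steps, the same criterion characterises local identifiability. Such resonances occur at every step. They keep the minimax risk for the Lévy kernel away from zero, and we determine its order in $\Delta$. A given model, however, is resonant at countably many steps only. We construct an estimator which is consistent at every non-resonant model. For almost every kernel of smoothness $s$ and almost every step, it converges at the rate $(\log n)^{-s/2}$, which is minimax under a quantitative non-resonance condition.

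*AMS Subject Classification 2020*: Primary 62M05; secondary 62G20, 60J35, 47A10

*Keywords*: Markov process, Lévy kernel, low-frequency observations, identifiability, aliasing, minimax rate

## 1 Introduction

The jump measure of a Lévy process can be estimated from observations whose time step stays fixed; see Neumann and Reiß (2009). So can the coefficients of scalar diffusions (Gobet, Hoffmann and Reiß, 2004) and of certain reversible diffusions in higher dimension (Nickl, 2024). Much less is known when the law of the jumps depends on the current state, and is thus given by a *Lévy kernel* $F(x,\mathrm dy)$. Ueltzhöfer (2013) estimates the density of $F$ non-parametrically; for related functionals, see Bandi and Nguyen (2003) and Mies (2018). These works let the step tend to zero, so that a large increment can stand in for a jump. At a fixed step, the first question is whether the data determine $F$ at all.

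We answer this question for Markov processes on the torus with generator

$$
L_\theta u(x)=\tfrac12\operatorname{tr}\big(c(x)\nabla^2u(x)\big)+b(x)\cdot\nabla u(x)+\sum_{l=1}^J\alpha_l(x)S_lu(x)+\int k(x,w)\big(u(w)-u(x)\big)\,\mathrm dw. \tag{1.1}
$$

The $S_l$ are given stable generators, which allow for infinite activity. All the functions $\theta=(b,c,\alpha,k)$ are unknown. We call $\theta$ *resonant* at step $\Delta$ if two eigenvalues of $L_\theta$ differ by a non-zero multiple of $2\pi\mathrm i/\Delta$. For every fixed step below a threshold $\Delta_0$, we prove the following.

1. Resonance is exactly the obstruction to identifiability. A non-resonant model is determined by its transition operator. An interior resonant model shares that operator with a continuum of other Lévy kernels.
2. Over a class of smoothness $s$, the minimax risk remains of order $\Delta^{s/\gamma}$ as $n\to\infty$. Here $\gamma=1$, unless a skewed stable component has an index above one. Uniformly consistent estimation is therefore impossible, however small the step.
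3. One estimator attains this order and is consistent at every non-resonant model. For almost every kernel and step, it converges at the rate $(\log n)^{-s/2}$.

The core of the problem is to take the logarithm of $e^{\Delta L}$. For a Lévy process on $\mathbb R^d$, continuity in the frequency selects the branch. Here the spectrum is discrete, its imaginary parts may be unbounded, and $L$ need not be normal. We select the branch by induction over the spectrum. Suppose that two generators agree on the generalised eigenspaces up to level $\lambda$. A Jackson inequality for these spaces then forces their coefficients to be within $O(\lambda^{-s/2})$ of each other. This leaves no room for a change of branch up to level $2\lambda$, and non-resonance gives agreement up to that level.

The closest earlier result is due to Koskela, Spanò and Jenkins (2019). They prove posterior consistency at a fixed step for jump diffusions on $\mathbb R^d$ whose volatility and infinite-activity part are known. Their consistency is in a weak topology which does not separate models with the same transition operator. The other fixed-step results for state-dependent jumps that we know of use an affine structure; see Belomestny (2009) and Xu (2013).

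Aliasing itself is classical for finite chains (Speakman, 1967) and linear systems (Phillips, 1973). Reversibility excludes it (Hansen and Scheinkman, 1995), and so does confining the spectrum to a horizontal strip (Zeng et al., 2022). Our resonance condition goes back to Hille (1958), who showed that, in its absence, two bounded logarithms of the same operator commute. We also use the Phragmén–Lindelöf method behind the completeness theorems of Keldysh (1971) and Agmon (1962), the formula of Rosenblum (1956), and the fractional moments of Aizenman and Molchanov (1993). The idea that a random perturbation tames non-normality appears in Davies (2007).

Section 2 states the statistical results. Section 3 treats the benchmark in which the transition operator is known. Sections 4 and 5 contain the proofs for Sections 3 and 2, respectively. Basic properties of the generator and the transition density are deferred to Appendix A.

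## 2 Estimation of the Lévy kernel from low-frequency observations

### 2.1 Preliminaries and assumptions

Let $E=(\mathbb R/2\pi\mathbb Z)^d$ carry its Haar probability $\mathrm dx$. We write $\|\cdot\|$ for the norms of the complex spaces $L^2(E)$ and $L^2(E^2)$, and for the operator norm. The Sobolev spaces are denoted by $H^j$, and $e_\xi(x)=e^{\mathrm i\xi\cdot x}$.

Fix $J\ge0$ strictly stable processes on $\mathbb R^d$, with indices $\beta_l\in(0,2)$ and generators $S_l$. Thus $S_le_\xi=\psi_l(\xi)e_\xi$, where $\psi_l$ is continuous and positively homogeneous of degree $\beta_l$. We suppose that $\psi_1,\dots,\psi_J,\mathrm i\xi_1,\dots,\mathrm i\xi_d$ are linearly independent over $\mathbb R$, and set

$$
\gamma:=\max\big(\{1\}\cup\{\beta_l:\psi_l\text{ is not real}\}\big)\in[1,2).
$$

If $\nu_l$ is the $l$-th Lévy measure wrapped onto $E$, the Lévy kernel of (1.1) is

$$
F(x,\mathrm dy)=\sum_l\alpha_l(x)\nu_l(\mathrm dy)+k(x,x+y)\,\mathrm dy .
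$$

**2.1 Assumption.** For an integer $s\ge d+4$ and a constant $M$, the parameter $\theta$ belongs to the set $\Theta$ of real $(b,c,\alpha,k)$ with $c$ symmetric and

$$
\|b\|_{C^s},\ \|c\|_{C^s},\ \|\alpha\|_{C^s},\ \|k\|_{H^s(E^2)}\le M,\qquad c\ge M^{-1}I,\qquad \alpha_l\ge0,\qquad k\ge0 .
$$

We take $M$ large enough for $\Theta$ to contain the examples of Sections 4.4 and 5.1. We call $\theta$ *interior* if $\min k>0$ and $\|k\|_{H^s}<M$. The distance on $\Theta$ is

$$
\|\theta-\theta'\|:=\|b-b'\|+\|c-c'\|+\|\alpha-\alpha'\|+\|k-k'\|.
$$

Constants $C,C_0,C_1,\dots$ depend only on $d,s,M$ and the $\psi_l$. Constants $C_\Delta$ may also depend on $\Delta$.

By Appendix A, the operator $L_\theta$ with domain $H^2$ has compact resolvent and generates a Markov process $X$. The transition operator $P_\theta:=e^{\Delta L_\theta}$ has a positive density $p_\theta$ and a unique invariant density $\pi_\theta$. We observe $X_0,X_\Delta,\dots,X_{n\Delta}$. The initial law is arbitrary and does not depend on $\theta$.

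**2.2 Definition.** Let $\omega:=2\pi/\Delta$. We call $\theta$ *resonant* at step $\Delta$ if $\mu-\mu'\in\mathrm i\omega\mathbb Z\setminus\{0\}$ for two eigenvalues $\mu,\mu'$ of $L_\theta$. With $\varsigma_\theta(z):=\inf_{\|u\|=1}\|(L_\theta-z)u\|$, let

$$
\rho_\theta(\lambda):=1\wedge\inf\big\{\varsigma_\theta(z)\vee\varsigma_\theta(z+\mathrm i\omega j):\ \operatorname{Re}z\ge-\lambda,\ j\in\mathbb Z\setminus\{0\}\big\}.
$$

For $B\ge1$, let $\Theta_\Delta(B)$ be the set of all $\theta\in\Theta$ with $\rho_\theta(\lambda)\ge e^{-B\lambda}$ for all $\lambda\ge1$.

The function $\varsigma_\theta$ is continuous and vanishes exactly on the spectrum. By Lemma A.1(a), the set $\{\varsigma_\theta\le1,\ \operatorname{Re}z\ge-\lambda\}$ is compact. Hence $\theta$ is non-resonant if and only if $\rho_\theta(\lambda)>0$ for all $\lambda$.

### 2.2 Minimum distance estimator

Let $\Gamma_\theta(x,w):=\pi_\theta(x)p_\theta(x,w)$, and let $\hat\Gamma_n$ be the empirical measure of the pairs $(X_{(j-1)\Delta},X_{j\Delta})$, $1\le j\le n$. We write $|\cdot|_*$ for the norm of $H^{-d-1}(E^2)$. Fix a sequence $(\theta_j)$ in $\Theta$ such that $(\Gamma_{\theta_j})$ is $|\cdot|_*$-dense in $\{\Gamma_\theta:\theta\in\Theta\}$.

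**2.3 Definition.** The *minimum distance estimator* $\hat\theta_n$ is the first $\theta_j$ with

$$
|\hat\Gamma_n-\Gamma_{\theta_j}|_*\le\inf_{\theta\in\Theta}|\hat\Gamma_n-\Gamma_\theta|_*+n^{-1/2}.
$$

The estimator needs no bandwidth and no knowledge of $\rho_\theta$.

### 2.3 Consistency and rates of convergence

For $\Theta'\subseteq\Theta$, let $\mathcal R_n(\Theta'):=\inf_{\tilde k}\sup_{\theta\in\Theta'}\mathbb E_\theta\|\tilde k-k\|$, where the infimum is over all estimators.

**2.4 Theorem.** *There is a $\Delta_0\in(0,1]$, depending only on $d,s,M$ and the $\psi_l$, such that the following holds for every fixed $\Delta\le\Delta_0$.*

*(i) If $\theta$ is non-resonant, then $\mathbb E_\theta\|\hat\theta_n-\theta\|\to0$.*

*(ii) Over the whole class,*

$$
C^{-1}\Delta^{s/\gamma}\le\inf_n\mathcal R_n(\Theta)\le\limsup_{n\to\infty}\ \sup_{\theta\in\Theta}\mathbb E_\theta\|\hat\theta_n-\theta\|\le C\Delta^{s/\gamma}.
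$$

*(iii) For every $B\ge1$, there is a $C_{\Delta,B}<\infty$ such that, for all large $n$,*

$$
C_\Delta^{-1}(\log n)^{-s/2}\le\mathcal R_n(\Theta_\Delta(B))\le\sup_{\theta\in\Theta_\Delta(B)}\mathbb E_\theta\|\hat\theta_n-\theta\|\le C_{\Delta,B}(\log n)^{-s/2}.
$$

*Both lower bounds hold even if $b$, $c$ and $\alpha$ are known.*

The next theorem shows that (iii), rather than (ii), describes the typical situation. Let $\phi_0=1,\phi_1,\dots$ be the real trigonometric basis of $L^2(E)$, ordered by frequency. Given an interior $(b,c,\alpha,k_0)$, some $\tau>1+s/d$, and independent variables $U_{jl}$, uniform on $[-1,1]$, we set

$$
k(x,w):=k_0(x,w)+\epsilon\sum_{j\ge0,\ l\ge1}(j+l)^{-\tau}U_{jl}\,\phi_j(x)\phi_l(w). \tag{2.1}
$$

The series is bounded in $H^s(E^2)$, uniformly in the $U_{jl}$. We take any $\epsilon>0$ so small that $(b,c,\alpha,k)\in\Theta$ always.

**2.5 Theorem.** *(i) Let $\theta\in\Theta$ be arbitrary. For Lebesgue-almost every $\Delta\le\Delta_0$,*

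$$
\mathbb E_\theta\|\hat\theta_n-\theta\|=\begin{cases}O\big((\log n)^{-s/2}\big),&d=1,\\ O\big((\log n/\log\log n)^{-s/d}\big),&d\ge2.\end{cases}
$$

*(ii) Let $\theta$ be given by (2.1). Almost surely, for almost every $\Delta\le\Delta_0$, we have $\theta\in\Theta_\Delta(B)$ for some $B$. Hence $\mathbb E_\theta\|\hat\theta_n-\theta\|=O((\log n)^{-s/2})$ in every dimension.*

*Remark.* Our results use a compact state space, ellipticity, and a singular part made of finitely many known shapes. They do not cover the null recurrent processes of Ueltzhöfer (2013). For $d\ge2$, we do not know whether the rate in (i) can be improved to $(\log n)^{-s/2}$. We do not address the computation of $\hat\theta_n$.

## 3 Identification of the Lévy kernel from the transition operator — A benchmark

An infinite sample reveals $P_\theta$ and nothing more. We now ask what this operator determines.

### 3.1 Stability

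All our upper bounds derive from the following inequality.

**3.1 Theorem.** *There are constants $\Delta_0,C_2,C_3$ and, for every $\Delta>0$, numbers $N_\Delta<\infty$ and $r_\Delta>0$, with $r_\Delta=\infty$ for $\Delta\le\Delta_0$, such that the following holds. If $\theta,\theta'\in\Theta$ satisfy $\|\theta-\theta'\|\le r_\Delta$, and if $\lambda\ge1$, then*

$$
\|P_\theta-P_{\theta'}\|<\big(e^{-\lambda}\rho_\theta(C_2\lambda)\big)^{N_\Delta}\quad\Longrightarrow\quad\|\theta-\theta'\|\le C_3\lambda^{-s/2}. \tag{3.1}
$$

No spectral condition is imposed on the competitor $\theta'$.

### 3.2 Identifiability and aliasing

**3.2 Theorem.** *Let $\Delta>0$ and $\theta=(b,c,\alpha,k)\in\Theta$.*

*(i) If $\theta$ is non-resonant, no other $\theta'\in\Theta$ with $\|\theta'-\theta\|\le r_\Delta$ satisfies $P_{\theta'}=P_\theta$. For $\Delta\le\Delta_0$, no other $\theta'\in\Theta$ does.*

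*(ii) If $\theta$ is interior and resonant, there is a continuous curve of pairwise distinct parameters $(b,c,\alpha,k_t)\in\Theta$ through $\theta$, all with transition operator $P_\theta$.*

*(iii) The parameter $\theta$ is resonant at no more than countably many steps.*

**3.3 Theorem.** *For every $\Delta>0$, two distinct Lévy kernels in $\Theta$ with the same $b,c,\alpha$ have the same transition operator. For $\Delta\le\Delta_0$,*

$$
C^{-1}\Delta^{s/\gamma}\le\sup\big\{\|\theta-\theta'\|:\theta,\theta'\in\Theta,\ P_\theta=P_{\theta'}\big\}\le C\Delta^{s/\gamma},
$$

*and the lower bound is realised by such a pair.*

*Remark.* The localisation in Theorem 3.2(i) is necessary for large steps. Let $\theta$ be interior, and let $\Pi$ be the Riesz projection of a non-real eigenvalue. Then $L_\theta+\mathrm i\omega(\Pi-\overline\Pi)$ has the same transition operator as $L_\theta$, and it belongs to our class once $\Delta$ is large.

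## 4 Proofs for results of Section 3

Section 4.1 shows that generalised eigenspaces approximate smooth functions as well as trigonometric polynomials do. Section 4.2 deduces that the action of the generator on these spaces controls its coefficients. Section 4.3 carries out the induction, and Section 4.4 draws the consequences.

With $\lambda_*$ from Lemma A.1, let $A:=\lambda_*-L_\theta$ and $T_t:=e^{-tA}$. The numerical range of $A$ lies in

$$
\mathcal P:=\{x+\mathrm iy:\ x\ge1,\ |y|\le C_0x^{\gamma/2}\},
$$

so $T_t$ is a contraction. We put $\varsigma(z):=\inf_{\|u\|=1}\|(A-z)u\|=\varsigma_\theta(\lambda_*-z)$. This function is $1$-Lipschitz, is at least $\operatorname{dist}(z,\mathcal P)$, and equals $\|(A-z)^{-1}\|^{-1}$ off the spectrum. The objects $A',T'_t,\varsigma'$ refer to $\theta'$.

Let $V_\lambda$ be the sum of the generalised eigenspaces of $A$ for the eigenvalues of modulus at most $\lambda$. Let $\Pi_K$ be the orthogonal projection onto the frequencies $|\xi|\le K$. Finally, let $m:=\lfloor d/4\rfloor+2$, so that $d/2+2<2m\le s$.

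### 4.1 Jackson and Bernstein inequalities

Let $Q$ be one of the operators $A$, $A|_{V_\lambda}$ and $A^*|_{V_\lambda^\perp}$. The eigenvalues of the last one are the conjugates of those eigenvalues of $A$ whose modulus exceeds $\lambda$. We list the eigenvalues $\mu_1,\mu_2,\dots$ of $Q$ by increasing modulus, with algebraic multiplicity.

**4.1 Lemma.** *We have $|\mu_l|\ge l^{2/d}/C$ and, for $|z|\ge1$,*

$$
\|(Q-z)^{-1}\|\le\exp\big(C|z|^{d/2}\big)\prod_{|\mu_l|\le2|z|}\big|1-(z/\mu_l)^d\big|^{-1}.
$$

*Proof.* As $Q^{-1}$ maps boundedly into $H^2$, its singular values satisfy $s_l(Q^{-1})\le Cl^{-2/d}$. Weyl's inequality $\prod_{j\le l}|\mu_j|^{-1}\le\prod_{j\le l}s_j(Q^{-1})$ gives the first claim.

For a trace class operator $S$ with eigenvalues $\sigma_l\neq1$, we have

$$
\|(I-S)^{-1}\|\le\prod_l(1+s_l(S))\Big/\prod_l|1-\sigma_l|
$$

(Gohberg and Krein, 1969, Theorem V.5.1). Take $S=z^dQ^{-d}$. Then $s_l(S)\le C|z|^dl^{-2}$, so the numerator is at most $\exp(C|z|^{d/2})$. The factors of the denominator with $|\mu_l|>2|z|$ have product at least

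$$
\exp\Big(-2\sum_l\big(1\wedge C|z|^dl^{-2}\big)\Big)\ge\exp\big(-C|z|^{d/2}\big).
$$

It remains to note that $(Q-z)^{-1}=\sum_{j<d}z^jQ^{-j-1}(I-S)^{-1}$ and $\|Q^{-1}\|\le1$. ∎

**4.2 Lemma.** *There is a constant $R_0$ such that, if $R\ge R_0$ and no eigenvalue of $Q$ has modulus in $[R/4,4R]$, then*

$$
\|(z^2-R^2)(Q-z)^{-1}\|\le CR\qquad\text{for }|z|=R.
$$

*Proof.* Write $z=x+\mathrm iy$ and $W:=2C_0(4R)^{\gamma/2}$. Since $\gamma<2$, we can choose $R_0\ge2$ such that $W\le R/4$. If $|z|\le2R$ and $|y|\ge W$, then $\operatorname{dist}(z,\mathcal P)\ge|y|/2$, and so $\|(Q-z)^{-1}\|\le2/|y|$.

Consider the rectangle $|x-R|\le R/4$, $|y|\le W$. On it, every factor $|1-(z/\mu_l)^d|$ in Lemma 4.1 is at least one, so $\|(Q-z)^{-1}\|\le\exp(CR^{d/2})$. For a large enough constant $C'$, the subharmonic function

$$
\log\frac{W\|(Q-z)^{-1}\|}{2}-C'R^{d/2}\,\frac{\cosh((x-R)/W)\cos(y/W)}{\cosh(R/(4W))}
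$$

is therefore non-positive on the boundary of the rectangle, and hence inside. The ratio $R^{d/2}/\cosh(R/(4W))$ is bounded, because $R/W$ grows like a positive power of $R$. Thus $\|(Q-z)^{-1}\|\le C/W$ whenever $|x-R|\le W$ and $|y|\le W$.

This covers the points of the circle $|z|=R$ with $|y|\le W$ and $x>0$. Those with $|y|\le W$ and $x<0$ are at distance at least $R/2$ from $\mathcal P$. So $\|(Q-z)^{-1}\|\le C/|y|$ on the whole circle, where $|z^2-R^2|=2R|y|$. ∎

**4.3 Proposition.** *For all $\lambda\ge1$,*

$$
\operatorname{dist}(v,V_\lambda)\le C\lambda^{-1}\|Av\|\quad(v\in H^2),\qquad\|Av\|\le C_1\lambda\|v\|\quad(v\in V_\lambda).
$$

*Proof.* Since $\|v\|\le\|Av\|$ and $V_\lambda$ increases with $\lambda$, we may assume $\lambda\ge4R_0$.

First take $Q=A^*|_{V_\lambda^\perp}$ and $R=\lambda/4$. The function in Lemma 4.2 is holomorphic on $|z|\le R$, so the maximum principle gives $\|Q^{-1}\|\le C/R$. For $g\in V_\lambda^\perp$, we obtain

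$$
|\langle v,g\rangle|=|\langle Av,Q^{-1}g\rangle|\le C\lambda^{-1}\|Av\|\,\|g\|.
$$

Next take $Q=A|_{V_\lambda}$ and $R=5\lambda$. Cauchy's formula on $|z|=R$ and Lemma 4.2 give $\|Q^2-R^2\|\le CR^2$. As $\|(Q+R)^{-1}\|\le1/R$, it follows that $\|Q-R\|\le CR$. ∎

### 4.2 From the eigenspaces to the coefficients

**4.4 Proposition.** *For all $\theta,\theta'\in\Theta$ and $\lambda\ge1$,*

$$
\|\theta-\theta'\|\le C\lambda^{-s/2}+C\lambda^{d/4}\big\|(A-A')|_{V_\lambda}\big\|.
$$

*Proof.* Write

$$
D:=L_\theta-L_{\theta'}=\sum_\iota a_\iota(x)\varphi_\iota(-\mathrm i\nabla)+\mathcal K.
$$

Here $\mathcal K$ has kernel $k-k'$, the $a_\iota$ are real, and $\varphi_\iota$ runs through $1$, $\mathrm i\xi_j$, $-\xi_j\xi_{j'}$ $(j\le j')$ and $\psi_l$. Let $n_\iota\in[0,2]$ be the degree of $\varphi_\iota$. For $K\ge1$, put

$$
\mathcal N:=\|k-k'\|+\sum_\iota K^{n_\iota+d/2}\|a_\iota\|,\qquad|u|_K^2:=\sum_\xi\big(1+|\xi|^2/K^2\big)^{2m}|\hat u(\xi)|^2.
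$$

Then $\|\theta-\theta'\|\le C\mathcal N$. We write $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm.

*(a) An upper bound for $D$.* Since $2m>2+d/2$, the Cauchy–Schwarz inequality gives $\|\varphi_\iota(-\mathrm i\nabla)u\|_\infty\le CK^{n_\iota+d/2}|u|_K$. Also, $\|aY\|_{\rm HS}\le\|a\|\,\|Y\|_{L^2\to C(E)}$ for a function $a$ and an operator $Y$. Hence

$$
\|DY\|_{\rm HS}\le C\mathcal N\sup_{\|v\|=1}|Yv|_K. \tag{4.1}
$$

*(b) A lower bound for $D$.* Functions of different degrees of homogeneity are independent along rays. So the $\varphi_\iota$ are linearly independent over $\mathbb R$ on the annulus $1/2<|\xi|\le1$. By convergence of Riemann sums, there is a $K_0$ such that, for $K\ge K_0$ and all real vectors $t$,

$$
K^{-d}\sum_{K/2<|\xi|\le K}\Big|\sum_\iota t_\iota\varphi_\iota(\xi/K)\Big|^2\ge|t|^2/C.
$$

Take $t_\iota=K^{n_\iota}a_\iota(x)$ and integrate over $x$. As $\sum_{|\xi|>K/2}\|\mathcal Ke_\xi\|^2\le CK^{-2s}$, we get

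$$
\sum_\iota K^{d+2n_\iota}\|a_\iota\|^2\le C\sum_{K/2<|\xi|\le K}\|(D-\mathcal K)e_\xi\|^2\le C\|D\Pi_K\|_{\rm HS}^2+CK^{-2s}.
$$

The left-hand side also controls $\|(D-\mathcal K)\Pi_K\|_{\rm HS}^2$. Since $\|k-k'\|\le\|\mathcal K\Pi_K\|_{\rm HS}+CK^{-s}$, it follows that

$$
\mathcal N\le C\|D\Pi_K\|_{\rm HS}+CK^{-s}. \tag{4.2}
$$

*(c) Absorption.* Let $G:=(1+A/K^2)^m$. By Lemma A.1(b), $\|Gu\|\le C|u|_K$ and $\|AG\Pi_K\|\le CK^2$. Since $(1+A/K^2)^{-1}$ is a contraction, $\|u\|+K^{-2m}\|A^mu\|\le C\|Gu\|$. Hence also $|u|_K\le C\|Gu\|$.

Let $O$ be the orthogonal projection onto $V_\lambda$, and let $Y:=G^{-1}OG\Pi_K$. Then $Y$ maps into $V_\lambda$, has norm at most $C$, and has rank at most $CK^d$. By Proposition 4.3,

$$
|(\Pi_K-Y)v|_K\le C\|(I-O)G\Pi_Kv\|\le CK^2\lambda^{-1}\|v\|.
$$

Applying (4.1) to $\Pi_K-Y$ and inserting the result in (4.2), we obtain

$$
\mathcal N\le CK^{-s}+CK^{d/2}\big\|D|_{V_\lambda}\big\|+CK^2\lambda^{-1}\mathcal N.
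$$

Choose $K^2=\lambda/(2C)$ to absorb the last term. This proves the claim when $K\ge K_0$. For the remaining bounded range of $\lambda$, it holds because $\Theta$ is bounded. ∎

### 4.3 Proof of Theorem 3.1

For a function $y$ on $[0,\Delta]$, we write $y_j:=\Delta^{-1}\int_0^\Delta e^{\mathrm i\omega jt}y(t)\,\mathrm dt$.

**4.5 Lemma.** *Let $y:[0,\Delta]\to L^2$ be continuously differentiable, with $\|\dot y\|\le\ell$ and $\|y_j\|\le\eta$ for all $j\ne0$. Then $\sup_t\|y(t)-y_0\|\le C_\Delta\ell^{2/3}\eta^{1/3}$.*

*Proof.* Integration by parts gives $\|y_j\|\le2\ell/(\omega|j|)$. Hence $\sum_{j\ne0}\|y_j\|^2\le C_\Delta\ell\eta$. The supremum $a$ in question is at most $\ell\Delta$, and $\|y-y_0\|\ge a/2$ on an interval of length $a/(2\ell)$. Parseval's identity now gives $a^3/(8\ell)\le C_\Delta\ell\eta$. ∎

Fix $\lambda\ge1$, and set

$$
C_2:=C_1+1,\qquad\Lambda:=C_2\lambda,\qquad\rho:=\rho_\theta(\Lambda),\qquad\varepsilon:=\|T_\Delta-T'_\Delta\|\le\|P_\theta-P_{\theta'}\|.
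$$

We assume $\rho>0$. By Definition 2.2,

$$
\varsigma(z)\vee\varsigma(z+\mathrm i\omega j)\ge\rho\qquad(\operatorname{Re}z\le\Lambda,\ j\ne0). \tag{4.3}
$$

The symbol $\mathcal E$ stands for any quantity bounded by $(e^\lambda/\rho)^{C_\Delta}$. The next two lemmata assume that

$$
\Delta\lambda\,\|\theta-\theta'\|^{1/2}\le\eta_0, \tag{4.4}
$$

where the constant $\eta_0>0$ does not depend on $\Delta$ and is fixed in the next proof.

**4.6 Lemma.** *Grant (4.4). There is a $\delta=(e^{-\lambda}\rho)^{C_\Delta}$ such that, if $\varepsilon\le\delta$ and $\operatorname{Re}z\le\Lambda$, then $\varsigma'(z)<\delta$ implies $\varsigma(z)<\rho$.*

*Proof.* Let $u$ be a unit vector with $\|(A'-z)u\|<\delta\le1$. Then $\operatorname{dist}(z,\mathcal P)<1$. So $\operatorname{Re}z\ge0$, $|z|\le C\lambda$ and $\|u\|_{H^2}\le C\lambda$. By Lemma A.1(c), we can fix $\eta_0$ such that (4.4) gives $\|(A-A')u\|\le\omega/2$. Thus

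$$
|\langle(A-z)u,u\rangle|\le\omega/2+\delta. \tag{4.5}
$$

Duhamel's formula gives $\|T'_\Delta u-e^{-\Delta z}u\|\le\Delta\delta$. Therefore $y(t):=e^{tz}T_tu$ satisfies $\|y(\Delta)-y(0)\|\le\mathcal E\delta$. As $\dot y=(z-A)y$, we also have $\|\dot y\|\le\mathcal E$ and

$$
(z+\mathrm i\omega j-A)y_j=\big(y(\Delta)-y(0)\big)/\Delta\qquad(j\in\mathbb Z). \tag{4.6}
$$

By (4.3), at most one $j$ has $\varsigma(z+\mathrm i\omega j)<\rho$. Call it $j_0$, and put $j_0=0$ if there is none. In either case, $z_0:=z+\mathrm i\omega j_0$ satisfies $|z_0|\le C\lambda$.

For $j\ne j_0$, (4.6) gives $\|y_j\|\le\mathcal E\delta$. Lemma 4.5, applied to $e^{\mathrm i\omega j_0t}y(t)$, then shows that $\|u-y_{j_0}\|\le\mathcal E\delta^{1/3}$. Moreover, $\|(A-z_0)y_{j_0}\|\le\mathcal E\delta$ by (4.6). Hence

$$
|\langle(A-z_0)u,u\rangle|\le\|u-y_{j_0}\|\,\|(A-z_0)^*u\|+\mathcal E\delta\le\mathcal E\delta^{1/3}.
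$$

Comparison with (4.5) gives $\omega|j_0|\le\omega/2+\mathcal E\delta^{1/3}$.

None of the quantities $\mathcal E$ depends on $\delta$. If the exponent in $\delta$ is large enough, it follows that $j_0=0$, that $\|y_0\|\ge1/2$, and that $\varsigma(z)\le2\mathcal E\delta<\rho$. ∎

**4.7 Lemma.** *Grant (4.4), and let $\varepsilon\le\delta$. Then $\|(A-A')|_{V_\lambda}\|\le\mathcal E\varepsilon^{1/6}$.*

*Proof.* Let $A_V:=A|_{V_\lambda}$, so that $\|A_V\|\le C_1\lambda$ by Proposition 4.3. Consider $Y(t):=T'_te^{tA_V}:V_\lambda\to L^2$. We have $\dot Y=YA_V-A'Y$, and therefore

$$
Y_jA_V-(A'-\mathrm i\omega j)Y_j=Z:=\Delta^{-1}(T'_\Delta-T_\Delta)e^{\Delta A_V},\qquad\|Z\|\le\mathcal E\varepsilon. \tag{4.7}
$$

Put $\varsigma_V(z):=\inf\{\|(A_V-z)v\|:v\in V_\lambda,\ \|v\|=1\}\ge\varsigma(z)$. Take a square grid of mesh $\rho/4$ in $\mathbb C$, and let $\mathcal U$ be the union of the closed squares which meet $\{\varsigma_V\le\rho/4\}$. The spectrum of $A_V$ lies in the interior of $\mathcal U$. The boundary $\partial\mathcal U$ has length at most $C\Lambda^2/\rho$, and on it $\|(A_V-z)^{-1}\|\le4/\rho$.

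For $z\in\mathcal U$, we have $\varsigma(z)\le\varsigma_V(z)<\rho$ and $|z|\le\|A_V\|+1\le\Lambda$. Let $j\ne0$. Then $\varsigma(z+\mathrm i\omega j)\ge\rho$ by (4.3), and so $\varsigma'(z+\mathrm i\omega j)\ge\delta$ by Lemma 4.6. Thus $R'(z):=(A'-z-\mathrm i\omega j)^{-1}$ is holomorphic on $\mathcal U$, with norm at most $1/\delta$. By (4.7),

$$
R'(z)Y_j-Y_j(A_V-z)^{-1}=R'(z)Z(A_V-z)^{-1}\qquad(z\in\partial\mathcal U).
$$

Integrating over $\partial\mathcal U$ yields

$$
Y_j=\frac1{2\pi\mathrm i}\oint_{\partial\mathcal U}R'(z)Z(A_V-z)^{-1}\,\mathrm dz,\qquad\text{so that}\quad\|Y_j\|\le\mathcal E\varepsilon\quad(j\ne0).
$$

Now let $v\in V_\lambda$ be a unit vector, and let $y(t):=Y(t)v$. On $V_\lambda$, Lemma A.1(b) gives $\|A'^2g\|\le C\|A^2g\|\le C\lambda^2\|g\|$. So $\dot y$ and $\ddot y$ are bounded by $\mathcal E$. Lemma 4.5 shows that $\|y(t)-y(0)\|\le\mathcal E\varepsilon^{1/3}$. By Taylor's formula,

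$$
\|(A-A')v\|=\|\dot y(0)\|\le\mathcal E\big(\varepsilon^{1/3}/t+t\big)\qquad(0<t\le\Delta).
$$

Take $t=\Delta\varepsilon^{1/6}$, or let $t\to0$ if $\varepsilon=0$. ∎

*Proof of Theorem 3.1.* Choose $N_\Delta$ so large that the premise of (3.1) gives $\varepsilon\le\delta$ and, in Lemma 4.7, $\mathcal E\varepsilon^{1/6}\le\lambda^{-s/2-d/4}$. By Proposition 4.4, the implication (3.1) then holds at every level $\lambda$ which satisfies (4.4). The constant $C_3$ does not depend on $\Delta$, and we take it to exceed the diameter of $\Theta$.

It remains to remove (4.4). Since $s>4$, there is a smallest $\lambda_\Delta\ge1$ with

$$
2\Delta C_3^{1/2}\lambda_\Delta^{1-s/4}\le\eta_0 .
$$

Let $r_\Delta:=C_3\lambda_\Delta^{-s/2}$ and suppose that $\|\theta-\theta'\|\le r_\Delta$. Then the conclusion of (3.1) holds at all levels up to $\lambda_\Delta$. If the conclusion holds at a level $\lambda'\ge\lambda_\Delta$, then (4.4) holds at all levels in $[\lambda',2\lambda']$. As $\rho_\theta$ is non-increasing, the premise at level $\lambda$ implies the premise at all lower levels. So the conclusion extends from $\lambda'$ to $2\lambda'\wedge\lambda$, and it reaches $\lambda$ in finitely many steps.

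For $\Delta\le\Delta_0:=1\wedge\eta_0/(2C_3^{1/2})$, we have $\lambda_\Delta=1$. The restriction on $\|\theta-\theta'\|$ is then void, and we may put $r_\Delta=\infty$. ∎

### 4.4 Proofs of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* For (i), let $\lambda\to\infty$ in (3.1). For (iii), note that a resonant step has the form $2\pi\mathrm ij/(\mu-\mu')$, and that the spectrum is countable.

For (ii), write $L=L_\theta$, and let $\mu,\mu'$ be a resonant pair, labelled so that $\mu'\ne0$. Choose non-zero $u,v$ with $Lu=\mu u$ and $L^*v=\overline{\mu'}v$. Both lie in $H^s$ by Lemma A.1(b). The operator $X:=\langle\cdot,v\rangle u$ satisfies $LX=\mu X$ and $XL=\mu'X$. Thus $X$ commutes with $P_\theta$ but not with $L$. Also $X1=0$, because $L1=0$ and $\mu'\ne0$.

Since $L$ is real, the real or the imaginary part of $X$ has the same three properties. Call it $Z$, and put $L_t:=e^{tZ}Le^{-tZ}$. Then $e^{\Delta L_t}=P_\theta$ and $L_t1=0$.

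The spaces $\operatorname{span}(u,\bar u)$ and $\operatorname{span}(v,\bar v)$ are invariant under $L$ and $L^*$, respectively. So $L_t-L$ has a real kernel $k_t-k$ in their tensor product, which is a finite-dimensional subspace of $H^s(E^2)\subset C(E^2)$. This kernel integrates to zero in its second variable, so $L_t$ is the generator (1.1) of $(b,c,\alpha,k_t)$. Finally, $L_t-L=t(ZL-LZ)+O(t^2)$ is analytic in $t$. For small $|t|$, these parameters are therefore pairwise distinct and lie in $\Theta$. ∎

*Proof of Theorem 3.3.* One of the points $z$ and $z+\mathrm i\omega j$, $j\ne0$, has an imaginary part of modulus at least $\pi/\Delta$. By the shape of $\mathcal P$, it follows that $\rho_\theta(\Lambda)=1$ as soon as $C_0(\Lambda+\lambda_*+1)^{\gamma/2}+1\le\pi/\Delta$. After decreasing $\Delta_0$, we thus have, for $\Delta\le\Delta_0$ and all $\theta\in\Theta$,

$$
\rho_\theta(C_2\lambda)=1\qquad\text{for }\lambda:=\Delta^{-2/\gamma}/C\ge1. \tag{4.8}
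$$

Theorem 3.1 gives the upper bound.

For the examples, let $\Delta>0$ and $j:=\lceil\Delta^{-1/\gamma}\rceil$. Take $c=I$, $k=1$ and constant $b,\alpha$, chosen as follows.

- If $\gamma=1$, let $\xi=(j,0,\dots,0)$, $b=(\pi/(j\Delta),0,\dots,0)$ and $\alpha=0$.
- If $\gamma>1$, fix $l$ and $\xi_0\in\mathbb Z^d$ with $\beta_l=\gamma$ and $\operatorname{Im}\psi_l(\xi_0)\ne0$. Let $\xi=j\xi_0$ and $\alpha_l=\pi/(\Delta|\operatorname{Im}\psi_l(\xi)|)$, and let $b$ and the other components of $\alpha$ vanish.

These coefficients are bounded uniformly in $\Delta$. In both cases, $L_\theta e_\xi=(\sigma+\mathrm i\vartheta)e_\xi$ with real $\sigma$ and $|\vartheta|=\pi/\Delta$.

With $\phi:=\sqrt2\cos(\xi\cdot x)$, $\tilde\phi:=\sqrt2\sin(\xi\cdot x)$ and $\eta:=(1\wedge\Delta)|\xi|^{-s}/100$, put

$$
k'(x,w):=1-\vartheta\eta\Big(\tilde\phi(x)\phi(w)+\frac{\phi(x)\tilde\phi(w)}{1+\eta}\Big).
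$$

Then $k'>0$ and $\|k'\|_{H^s}$ is bounded uniformly in $\Delta$. For $\Delta\le1$, moreover, $\|k'-k\|\ge\Delta^{s/\gamma}/C$.

The two generators agree on the orthogonal complement of $\operatorname{span}(\phi,\tilde\phi)$, which they leave invariant. On the plane itself, their matrices are

$$
\begin{pmatrix}\sigma&\vartheta\\-\vartheta&\sigma\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\sigma&\vartheta/(1+\eta)\\-\vartheta(1+\eta)&\sigma\end{pmatrix}.
$$

Both have the eigenvalues $\sigma\pm\mathrm i\pi/\Delta$. So both transition operators equal $-e^{\Delta\sigma}I$ on this plane. ∎

## 5 Proofs for results of Section 2

In Section 5.1, we estimate $P_\theta$ at a polynomial rate and apply Theorem 3.1. In Section 5.2, we bound $\rho_\theta$ from below for typical steps and kernels.

### 5.1 Proof of Theorem 2.4

By Lemma A.2, the sampled chain satisfies Doeblin's condition uniformly over $\Theta$. Hence every Fourier coefficient of $\hat\Gamma_n-\Gamma_\theta$ has second moment at most $C_\Delta/n$. Summation gives $\mathbb E_\theta|\hat\Gamma_n-\Gamma_\theta|_*^2\le C_\Delta/n$. By Definition 2.3, therefore, $\mathbb E_\theta|\Gamma_{\hat\theta_n}-\Gamma_\theta|_*\le C_\Delta n^{-1/2}$.

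Lemma A.2 also shows that $\pi_\theta\ge1/C_\Delta$ and $\|\Gamma_\theta\|_{H^1}\le C_\Delta$. From the identity

$$
\pi_\theta(p_\theta-p_{\theta'})=\Gamma_\theta-\Gamma_{\theta'}+(\pi_{\theta'}-\pi_\theta)p_{\theta'}
$$

and interpolation between $H^{-d-1}$ and $H^1$, we obtain

$$
\|P_\theta-P_{\theta'}\|\le\|p_\theta-p_{\theta'}\|\le C_\Delta\|\Gamma_\theta-\Gamma_{\theta'}\|\le C_\Delta|\Gamma_\theta-\Gamma_{\theta'}|_*^{1/(d+2)}.
$$

Let $a:=1/(4d+8)$. By the inequalities of Jensen and Markov, $\|P_{\hat\theta_n}-P_\theta\|\le n^{-a}$ outside an event of probability at most $C_\Delta n^{-a}$. As $\Theta$ is bounded, Theorem 3.1 gives, for $\Delta\le\Delta_0$ and $\lambda\ge1$,

$$
n^{-a}<\big(e^{-\lambda}\rho_\theta(C_2\lambda)\big)^{N_\Delta}\quad\Longrightarrow\quad\mathbb E_\theta\|\hat\theta_n-\theta\|\le C_3\lambda^{-s/2}+C_\Delta n^{-a}. \tag{5.1}
$$

For (i), fix $\lambda$, let $n\to\infty$, and then let $\lambda\to\infty$. For the upper bound in (ii), take $\lambda$ from (4.8). For the upper bound in (iii), take $\lambda=a\log n/(2N_\Delta(1+BC_2))$. The lower bound in (ii) follows from Theorem 3.3, because the two models found there give the same law to the sample.

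For the lower bound in (iii), take $b=0$, $c=I$, $\alpha=0$ and

$$
k=1,\qquad k'(x,w)=1+\eta\phi(x)\phi(w),
$$

where $\phi=\sqrt2\cos(jx_1)$, $\eta=j^{-s}/2$ and $j=\lceil(2\Delta^{-1}\log n)^{1/2}\rceil$. Both generators are self-adjoint. So $\varsigma_\theta(z)\ge|\operatorname{Im}z|$ and $\rho_\theta\equiv1$, and likewise for $\theta'$. Both parameters thus lie in $\Theta_\Delta(B)$. We have $\|k-k'\|=\eta$ and

$$
(p_{\theta'}-p_\theta)(x,w)=e^{-\Delta(1+j^2/2)}(e^{\Delta\eta}-1)\,\phi(x)\phi(w).
$$

By Lemma A.2, the Kullback–Leibler divergence between the two laws of the sample is at most

$$
n\sup_x\int\frac{(p_\theta-p_{\theta'})^2}{p_{\theta'}}(x,w)\,\mathrm dw\le C_\Delta ne^{-\Delta j^2}\le C_\Delta/n.
$$

Le Cam's two-point inequality gives $\mathcal R_n(\Theta_\Delta(B))\ge\eta/4$ for large $n$. ∎

### 5.2 Proof of Theorem 2.5

We use the notation of Section 4, and set $h(z):=1\wedge\operatorname{dist}(z,\operatorname{spec}A)$.

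*Separation of the eigenvalues.* Fix $\theta$, and let $\omega$ range over a compact interval in $(0,\infty)$. By Lemma 4.1, there are at most $C\Lambda^d$ pairs $\mu,\mu'$ of eigenvalues of $A$ with modulus at most $\Lambda$. For each pair, only $O(\Lambda)$ integers $j\ne0$ can satisfy $|\mu-\mu'-\mathrm i\omega j|<\Lambda^{-d-2}$. Each such $j$ does so on a set of $\omega$ of measure at most $2\Lambda^{-d-2}$. The total measure is $O(1/\Lambda)$, which is summable over dyadic $\Lambda$.

By the Borel–Cantelli lemma and Theorem 3.2(iii), for almost every $\Delta$ there is therefore an $\eta>0$ with

$$
|\mu-\mu'-\mathrm i\omega j|\ge\eta\Lambda^{-d-2}\qquad(\Lambda\ge1,\ |\mu|,|\mu'|\le\Lambda,\ j\ne0).
$$

Fix such a $\Delta$. To bound $\rho_\theta(\lambda)$ from below, we need only consider pairs $z$, $z+\mathrm i\omega j$ with real part at most $\lambda+\lambda_*$, both within distance one of $\mathcal P$. Both then have modulus at most $C\lambda$, and one of them satisfies

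$$
h\ge\eta'\lambda^{-d-2} \tag{5.2}
$$

for some $\eta'>0$ independent of $\lambda$. It thus suffices to bound $\varsigma$ from below in terms of $h$. On any bounded set, $\varsigma\ge h^N/N$ for some $N$, since the resolvent is meromorphic. So only large $|z|$ matter.

*Proof of (i).* Let $|z|$ be large and $\operatorname{dist}(z,\mathcal P)\le1$. For every $d$-th root of unity $\zeta\ne1$, the point $\zeta z$ is at distance at least one from $\mathcal P$. Hence $|1-(z/\mu_l)^d|\ge h(z)/(2|z|)^d$ whenever $|\mu_l|\le2|z|$. There are at most $C|z|^{d/2}$ such eigenvalues, so Lemma 4.1 gives

$$
\varsigma(z)\ge\exp\big(-C|z|^{d/2}\log(2|z|/h(z))\big).
$$

With (5.2), we obtain $\rho_\theta(\lambda)\ge\exp(-N\lambda^{d/2}\log(2\lambda))$ for some $N=N(\theta,\Delta)$. If $d=1$, this shows that $\theta\in\Theta_\Delta(B)$ for some $B$. If $d\ge2$, apply (5.1) with $\lambda$ a small multiple of $(\log n/\log\log n)^{2/d}$.

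*Proof of (ii).* We show that, almost surely, there is an $N$ with

$$
\varsigma(z)\ge h(z)^4|z|^{-N}\qquad\text{for all large }|z|. \tag{5.3}
$$

Together with (5.2), this bounds $\rho_\theta(\lambda)$ from below by a multiple of a negative power of $\lambda$, which proves the claim.

First, we reduce the resolvent $R=R(z):=(A-z)^{-1}$ to finitely many of its entries. Let $|z|\le\Lambda$ and $|z-\lambda_*|\ge1$. For $u=Rv$, and also for $u=R^*v$, Lemma A.1(b) gives

$$
\|(I-\Pi_K)u\|\le CK^{-2}(\|v\|+\Lambda\|u\|).
$$

Let $u=Rv$, and write $u=u_0+u^\circ$ with $u_0$ constant and $u^\circ$ of mean zero. Since $A1=\lambda_*$, we have

$$
\langle v,1\rangle=(\lambda_*-z)u_0+\langle u^\circ,A^*1\rangle,
$$

and so $|u_0|\le\|v\|+C\|u^\circ\|$. Let $\Pi_K^\circ$ be $\Pi_K$ with the constants removed, and let $K^2$ be a large constant multiple of $\Lambda$. The bounds above give

$$
\|R\|\le C(1+\|\Pi_K^\circ R\|),\qquad\|R^*\Pi_K^\circ\|\le C(1+\|\Pi_KR^*\Pi_K^\circ\|).
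$$

Consequently,

$$
\|R\|^{1/2}\le C+C\sum_{\substack{j\ge0,\ l\ge1\\ j,l\le C\Lambda^{d/2}}}|\langle R\phi_j,\phi_l\rangle|^{1/2}. \tag{5.4}
$$

Second, we bound the expectation of each term. Fix $z$ and all random variables except $U_{jl}$. As $l\ge1$, the operator $A$ depends on $t:=\epsilon(j+l)^{-\tau}U_{jl}$ only through the term $-t\langle\cdot,\phi_l\rangle\phi_j$. Wherever the resolvent exists, $g(t):=\langle R\phi_j,\phi_l\rangle$ satisfies

$$
g(t)-g(t_0)=(t-t_0)\,g(t)\,g(t_0).
$$

So either $g$ vanishes, or $g(t)=1/(t_*-t)$ for some $t_*\in\mathbb C$. In both cases, the expectation of $|g(t)|^{1/2}$ over the event that the resolvent exists is at most $C\epsilon^{-1/2}(j+l)^{\tau/2}$.

The spectrum is countable for every realisation. So (5.4) and Fubini's theorem show that the expectation of

$$
I(\Lambda):=\int_{|z|\le\Lambda,\ |z-\lambda_*|\ge1}\|R(z)\|^{1/2}\,\mathrm d^2z
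$$

grows at most polynomially in $\Lambda$. By Markov's inequality and the Borel–Cantelli lemma along dyadic $\Lambda$, the same is almost surely true of $I(\Lambda)$ itself.

Finally, $\|R\|^{1/2}$ is subharmonic on the open disc of radius $h(z)$ about $z$. For large $|z|$, this gives $\|R(z)\|^{1/2}\le I(|z|+1)/(\pi h(z)^2)$, and (5.3) follows. ∎

## A On the generator and the transition density

**A.1 Lemma.** *There are constants $\lambda_*\ge1$ and $C_0$ such that, for all $\theta,\theta'\in\Theta$, the operator $A=\lambda_*-L_\theta$ with domain $H^2$ has the following properties.*

*(a) Its numerical range lies in $\mathcal P$.*

*(b) The maps $A:H^{j+2}\to H^j$, for integers $0\le j\le s$, and $A^*:H^{j+2}\to H^j$, for integers $0\le j\le s-2$, are isomorphisms. They and their inverses have norm at most $C$.*

*(c) We have $\|(L_\theta-L_{\theta'})u\|\le C\|\theta-\theta'\|^{1/2}\|u\|_{H^2}$.*

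*Proof.* (a) Integration by parts gives

$$
\langle L_\theta u,u\rangle=-\tfrac12\langle c\nabla u,\nabla u\rangle+\sum_l\langle\alpha_lS_lu,u\rangle+O(\|u\|_{H^1}\|u\|).
$$

Moreover,

$$
|\langle\alpha_lS_lu,u\rangle|\le C\|u\|_{H^{\beta_l/2}}^2\le C\|u\|_{H^1}^{\beta_l}\|u\|^{2-\beta_l}.
$$

For large $\lambda_*$, therefore, $\operatorname{Re}\langle Au,u\rangle\ge\|u\|^2+\|u\|_{H^1}^2/C$.

If $\beta_l>\gamma$, then $S_l$ is self-adjoint, and $2\mathrm i\operatorname{Im}\langle\alpha_lS_lu,u\rangle=\langle[\alpha_l,S_l]u,u\rangle$. In this case $\psi_l$ is continuously differentiable, and $|\psi_l(\xi+\zeta)-\psi_l(\xi)|\le C(1+|\zeta|)^2(1+|\xi|)$. Since $\sum_\zeta(1+|\zeta|)^2|\hat\alpha_l(\zeta)|\le C$, the commutator is bounded from $H^1$ to $L^2$. Altogether, $|\operatorname{Im}\langle Au,u\rangle|\le C\|u\|_{H^1}^\gamma\|u\|^{2-\gamma}$.

(b) By classical elliptic theory, $-\operatorname{tr}(c\nabla^2):H^{j+2}\to H^j$ is Fredholm of index zero, and

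$$
\|u\|_{H^{j+2}}\le C\big(\|\operatorname{tr}(c\nabla^2u)\|_{H^j}+\|u\|\big).
$$

The function $q(x):=\int k(x,w)\,\mathrm dw$ lies in $H^s(E)$, so it is a multiplier on $H^j$ for $j\le s$. For the stated ranges of $j$, the remaining terms of $A$ and of its formal adjoint are thus bounded from $H^{j+\beta}$ to $H^j$, where $\beta:=\max(1,\beta_1,\dots,\beta_J)<2$. By interpolation and compactness, they preserve the index and the estimate. By (a), $\|u\|\le\|Au\|$, and likewise for the formal adjoint. Both maps are therefore isomorphisms with uniform bounds. In particular, the formal adjoint is $A^*$.

(c) Apply $\|g\|_\infty\le C\|g\|^{1/2}\|g\|_{H^s(E)}^{1/2}$, which holds as $s>d$, to the differences of $b,c,\alpha$ and $q$. The integral operator with kernel $k-k'$ has norm at most $\|k-k'\|$. ∎

It follows that $A$ has compact resolvent, and that $e^{-tA}$ is an analytic contraction semi-group.

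**A.2 Lemma.** *The semi-group $e^{tL_\theta}$ is Markovian. The density $p_\theta$ is $C_\Delta$-Lipschitz on $E^2$ and satisfies $C_\Delta^{-1}\le p_\theta\le C_\Delta$.*

*Proof.* Write $L=L_\theta$. On $H^{2m}\subset C^2(E)$, this operator satisfies the positive maximum principle. Both $H^{2m}$ and $(\lambda_*-L)H^{2m}=H^{2m-2}$ are dense in $C(E)$. By the Hille–Yosida–Ray theorem (Ethier and Kurtz, 1986, Theorem 4.2.2), its closure generates a Feller semi-group. This semi-group is the restriction of $e^{tL}$, and it is conservative since $L1=0$.

By analyticity and Lemma A.1(b), $e^{tL}$ and its adjoint map $L^2$ boundedly into $H^{2m}\subset C^1(E)$ for $t>0$. Writing $e^{2tL}=e^{tL}e^{tL}$, we see that it has a kernel $p^{2t}(x,w)=\langle f_x,g_w\rangle$, where $x\mapsto f_x$ and $w\mapsto g_w$ are bounded Lipschitz maps into $L^2$. This gives the upper bound and the Lipschitz bound at every fixed time.

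For the lower bound, let $t_0:=\Delta/2$. Since $L^*1\ge-C$ and $e^{tL^*}$ preserves positivity, we have $\int p^{t_0}(x,w)\,\mathrm dx\ge e^{-Ct_0}$ for every $w$. So $p^{t_0}(\cdot,w)\ge1/C_\Delta$ on some ball $\mathcal B$ of radius $1/C_\Delta$. By the Chapman–Kolmogorov equation, it remains to show that $e^{t_0L}1_{\mathcal B}(x)\ge1/C_\Delta$ for every $x$.

Let $\chi(w):=\sum_j\cos w_j-d+\eta$, where $\eta=1/C_\Delta<1$ is so small that $\{\chi>0\}$ lies in the ball about zero with the radius of $\mathcal B$. Note that $\nabla\chi\ne0$ on $\{\chi=0\}$. Let $x_t$, $0\le t\le t_0$, move along a shortest segment from the centre of $\mathcal B$ to $x$, at constant speed. Put $\chi_t:=\chi(\cdot-x_t)$ and $u_t:=(\chi_t^+)^3\in C^2(E)$.

Applying the convexity of $r\mapsto(r^+)^3$ to the jump terms, we get

$$
(L-\partial_t)u_t\ge3(\chi_t^+)^2(L-\partial_t)\chi_t+3\chi_t^+\,\nabla\chi_t\cdot c\nabla\chi_t\ge3\chi_t^+\big(M^{-1}|\nabla\chi_t|^2-C_\Delta\chi_t^+\big)\ge-C_\Delta u_t.
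$$

The last step holds because the bracket is positive near $\{\chi_t=0\}$. Differentiating $e^{(t_0-t)L}u_t$ in $t$ now gives $e^{t_0L}u_0\ge u_{t_0}/C_\Delta$. Since $u_0\le\eta^31_{\mathcal B}$ and $u_{t_0}(x)=\eta^3$, the claim follows. ∎
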